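# Enumeration of Gorenstein permutations by rewriting systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the permutations that index the Gorenstein Schubert varieties of the flag manifold. A generating tree, refined into a rewriting system with three-part labels, gives their number $g_n$ exactly and in polynomial time. We then prove that $g_n=16^n\exp\big(-(\kappa+o(1))\,n^{1/3}(\log n)^{2/3}\big)$, with $\kappa=3(\pi^2/2)^{1/3}$. It follows that their generating function is not D-finite.

**Résumé.** Nous comptons les permutations qui indexent les variétés de Schubert de Gorenstein. Un arbre de génération, raffiné en un système de réécriture, donne leur nombre exact en temps polynomial. Ce nombre croît comme $16^n$, avec une correction en exponentielle étirée que nous déterminons. La série génératrice n'est donc pas D-finie.

## 1 Introduction

### 1.1 Permutations, diagrams and ranks

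We identify a permutation $\sigma\in\mathfrak S_n$ with its diagram, the set of points $(i,\sigma_i)$. We write $u\prec v$ when $v$ is north-east of $u$, and $u\lhd v$ when $v$ is south-east of $u$. Both relations are transitive. The words *comparable*, *minimal* and *maximal* always refer to $\prec$.

The point $v$ *covers* $u$ if $u\prec v$ and no point $w$ satisfies $u\prec w\prec v$. These pairs are the edges of the *cover graph*, and $\sigma$ is *connected* when this graph is.

Two symmetries of the square will be useful. The reflection in the diagonal preserves $\prec$ and reverses $\lhd$. The reflection in the antidiagonal reverses $\prec$ and preserves $\lhd$.

**Lemma 1.1.** *Let $X$ be a connected set of vertices of the cover graph, all incomparable with a point $w$. Then either $u\lhd w$ for all $u\in X$, or $w\lhd u$ for all $u\in X$.*

*Proof.* If $u\lhd w\lhd v$ then $u\lhd v$, so $u$ and $v$ are not adjacent. ∎

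In particular, the components of the cover graph are totally ordered by $\lhd$. Every permutation is thus a sequence of connected ones, placed from north-west to south-east.

A *ranking* of $\sigma$ is an integer-valued function $\rho$ on its points such that $\rho(v)=\rho(u)+1$ whenever $v$ covers $u$. A *ranked permutation* is a permutation together with a ranking. Its points of a given rank form a decreasing sequence, called a *level*. On each component, a ranking is unique up to an additive constant.

**Example 1.2.** The permutation $2143$ has the ranking $1,1,2,2$, read from left to right. The permutation $13425$ has no ranking, since both $1,3,4,5$ and $1,2,5$ are chains of covers.

### 1.2 Some permutations coming from Schubert varieties

The Schubert varieties $X_\sigma$ of the manifold of complete flags in $\mathbb C^n$ are indexed by $\mathfrak S_n$. We take the codimension of $X_\sigma$ to be the number of inversions of $\sigma$. The opposite convention changes no enumerative statement.

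Three successively weaker conditions on $X_\sigma$ can be read on the diagram.

- It is smooth if and only if $\sigma\in Av(1324,2143)$, by Lakshmibai and Sandhya (1990). The generating function of this class was found by Haiman and is algebraic (see Bóna, 1998).
- It is locally factorial if and only if the cover graph is a forest, that is, $\sigma\in Av(1324,21\bar354)$. This was proved by Bousquet-Mélou and Butler (2007), who again obtained an algebraic generating function.
- The Gorenstein condition was characterized by Woo and Yong (2006), as follows.

**Theorem 1.3 (Woo and Yong).** *The variety $X_\sigma$ is Gorenstein if and only if there are integers $a_1,\dots,a_{n-1}$ such that $a_i+\dots+a_{j-1}=1$ whenever $(j,\sigma_j)$ covers $(i,\sigma_i)$.*

Taking partial sums, this says that $\sigma$ has a ranking. We call such permutations *Gorenstein*, and we use nothing else from geometry. They can also be described by infinitely many generalized excluded patterns (Woo and Yong, 2006; Úlfarsson, 2011).

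### 1.3 The number of Gorenstein permutations

Let $g_n$ be the number of Gorenstein permutations of size $n$, and let $G(z)=\sum_{n\ge0}g_nz^n$. For $n\ge1$ the sequence begins $1,2,6,24,116,636$ (Woo and Yong, 2006). The papers above leave its enumeration open. To our knowledge, neither a recurrence nor the growth rate has been found since. We prove the following three results.

**Theorem 1.4.** *Let $H_L(z)$ be the series of the rewriting system $\mathcal R_L$ of Section 3.2, and let $H_0=1$. For every $L\ge1$,*
$$G(z)\equiv\Big(1-\frac1{H_{L-1}(z)}+\frac1{H_L(z)}\Big)^{-1}\pmod{z^{L+1}}.$$
*In particular, $g_n$ can be computed in time polynomial in $n$.*

**Theorem 1.5.** *As $n\to\infty$,*
$$g_n=16^n\exp\Big(-(\kappa+o(1))\,n^{1/3}(\log n)^{2/3}\Big),\qquad \kappa=3\Big(\frac{\pi^2}{2}\Big)^{1/3}\approx5.11 .$$

**Theorem 1.6.** *The series $G(z)$ is not D-finite, and hence not algebraic.*

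Generating trees have been applied by Bouvel and Guibert (2012) to the sets of permutations, also defined by generalized patterns, that arise from stack sorting. We find a generating tree described by simple labels, refine the labels, and use the symmetries of the square to transport the rules. Here the insertion step adds a whole level instead of a single point.

Several ingredients have precedents. Counting graded posets level by level goes back to Klarner (1969). Products of binomial kernels between consecutive levels occur for Lorentzian triangulations (Di Francesco et al., 2000). The balance between the length of an interval and its Dirichlet eigenvalue, which produces $\kappa$, is of the kind studied by Donsker and Varadhan (1979).

Section 2 sets up the rewriting systems and counts the ways of joining two levels. Theorem 1.4 is proved in Section 3, and Theorems 1.5 and 1.6 in Section 4.

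## 2 Rewriting systems and interfaces

### 2.1 Rewriting systems

A generating tree (West, 1995) obtains every object of a family exactly once, by repeated insertions. It is described by a *rewriting system* when the objects carry labels and the label of an object determines those of its children.

Our insertions may add many points at once, as in the jumping rules of Ferrari et al. (2003). We therefore give each rule $\ell\rightsquigarrow\ell'$ a *weight*, which counts the corresponding insertions, possibly with a variable $z$ marking the new points. A *derivation* is a sequence of rule applications beginning at the starting label. Its weight is the product of their weights. When a final label is specified, the *series* of the system is the total weight of the derivations that end there.

### 2.2 Interfaces

An *interface* of size $(a,b)$ is a permutation whose points are divided into $a$ *lower* points $u_1\lhd\dots\lhd u_a$ and $b$ *upper* points $v_1\lhd\dots\lhd v_b$, with no relation $v_l\prec u_k$. Two consecutive levels of a ranked permutation form an interface.

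An interface is *full* if its cover graph has no isolated vertex. The empty interface is full. We denote by $N(a,b)$ the number of interfaces of size $(a,b)$, and by $F(a,b)$ the number of full ones.

**Proposition 2.1.** *We have*
$$N(a,b)=\binom{a+b}{a}^2\frac{a+b+1}{(a+1)(b+1)} .$$
*For $a,b\ge1$, there are $N(a-1,b-1)$ connected interfaces of size $(a,b)$. Moreover,*
$$\sum_{a,b\ge0}F(a,b)x^ay^b=\Big(1-\sum_{a,b\ge1}N(a-1,b-1)x^ay^b\Big)^{-1}.$$

*Proof.* Let $p_k$ be the number of upper points to the left of $u_k$, and $q_k$ the number of upper points above $u_k$. These two weakly increasing sequences in $\{0,\dots,b\}$ determine the diagram. We have $v_l\prec u_k$ when $q_k<l\le p_k$, and $u_k\prec v_l$ when $p_k<l\le q_k$.

Interfaces therefore correspond to the pairs of sequences with $p_k\le q_k$ for all $k$. These are the plane partitions in an $a\times b\times2$ box, and MacMahon's formula gives $N(a,b)$.

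The interface is connected if and only if $p_1=0$, $q_a=b$, and $p_{k+1}\le q_k-1$ for all $k<a$. The sequences $(p_{k+1})_{k<a}$ and $(q_k-1)_{k<a}$ then encode an arbitrary interface of size $(a-1,b-1)$. Finally, a full interface is a sequence of connected interfaces, each with at least one edge. ∎

## 3 Gorenstein permutations: exact enumeration

### 3.1 A simple rewriting system

A ranked permutation is *pure* if all its minimal points are in its lowest level and all its maximal points are in its highest level. If it has at least two levels, deleting the highest one leaves a pure ranked permutation. This defines a generating tree. We label each vertex by the size of its highest level.

**Theorem 3.1.** *The children with label $(b)$ of a vertex with label $(a)$ correspond bijectively to the full interfaces of size $(a,b)$. The tree is thus described by the rules*
$$(a)\rightsquigarrow(b)\quad\text{with weight }F(a,b),\qquad a,b\ge1 .$$

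*Proof.* The two highest levels of a child form a full interface. Conversely, fix a full interface whose lower points are the highest level $u_1\lhd\dots\lhd u_a$ of the parent. We show that there is exactly one way of inserting its upper points. Let $v$ be one of them, and let $u_k,\dots,u_l$ be the points that it must cover.

Place $v$ immediately to the right of $u_l$ and immediately above $u_k$. New points that fall into the same gap are kept in decreasing order. This realizes the given interface, and no old point is north-east of $v$.

Let $w\prec v$ be an old point. By purity, $w\preceq u_m$ for some $m$. If $m<k$, then $w$ is left of $u_k$. It is also below $u_k$, since it is below $v$. Hence $w\prec u_k$. Similarly, $w\prec u_l$ if $m>l$. So $v$ covers exactly $u_k,\dots,u_l$, and we have obtained a child.

For uniqueness, suppose that in some child an old point $w$ lies horizontally between $u_l$ and $v$. Then $w\preceq u_m$ for some $m>l$, so $w$ is lower than $u_l$, and $w\prec v$. But $w$ is to the right of all the points that $v$ covers, which is impossible. The reflection in the diagonal shows that the vertical position of $v$ is forced too. ∎

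Consequently, a pure ranked permutation with prescribed nonempty levels is the same thing as a sequence of full interfaces of the appropriate sizes.

### 3.2 Refinement of the rewriting system

In general, minimal and maximal points occur at all ranks, and the interfaces cannot be chosen independently. We now count all the ranked permutations with ranks in $\{1,\dots,L\}$. Some levels may be empty.

Define series $M_i(x)$ and $\alpha_i(k)$ for $i=L,L-1,\dots,1$ by $M_L(x)=1$ and
$$\alpha_i(k)=[x^k]\frac1{1-xM_i(x)},\qquad M_{i-1}(x)=\sum_{a,b\ge0}F(a,b)\,z^b\,\alpha_i(b+1)\,x^a. \tag{1}$$
Thus $\alpha_i(k)$ is a series in $z$, equal to $0$ for $k<0$. Put $\beta_i=\alpha_{L+1-i}$.

The labels of the system $\mathcal R_L$ record a direction, a rank and a size. The starting label is $(\uparrow,1,0)$ and the final label is $(\uparrow,L+1,0)$. For $1\le i\le L$ and $a,c\ge0$, the rules are as follows, with sums over $s,b\ge0$:
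$$\mathcal R_L\ \begin{cases}
(\uparrow,i,a)\rightsquigarrow(\uparrow,i+1,c)&\text{with weight }\sum z^s\,\beta_i(s-a)\,\alpha_i(s-b)\,F(b,c),\\[2pt]
(\uparrow,i,a)\rightsquigarrow(\downarrow,i-1,c)&\text{with weight }\sum z^s\,\beta_i(s-a-b-1)\,\alpha_i(s+1)\,F(b,c),\\[2pt]
(\downarrow,i,a)\rightsquigarrow(\downarrow,i-1,c)&\text{with weight }\sum z^s\,\alpha_i(s-a)\,\beta_i(s-b)\,F(b,c),\\[2pt]
(\downarrow,i,a)\rightsquigarrow(\uparrow,i+1,c)&\text{with weight }\sum z^s\,\alpha_i(s-a-b-1)\,\beta_i(s+1)\,F(b,c).
\end{cases}$$
A change of direction has weight divisible by $z$, so the series $H_L(z)$ of this system is well defined.

**Theorem 3.2.** *The series $H_L(z)$ counts by size the ranked permutations with ranks in $\{1,\dots,L\}$, including the empty one.*

*Proof.* We reduce to the pure case, and then read the resulting picture from left to right.

**Strands.** Inflate each maximal point into an increasing interval, by adding artificial points above it up to rank $L+1$. We call this chain a *U-strand*. In the same way, extend each minimal point down to rank $0$ by a *D-strand*. The original points are called *real*. The result is pure, and each edge of a strand is a whole component of its interface.

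Conversely, suppose that a pure ranked permutation comes with such pendant chains. By Lemma 1.1 each chain is an interval of the diagram, so deleting the artificial points undoes an inflation.

By Theorem 3.1, the objects to be counted are therefore equivalent to *arrays*, made of the following data.

- Rows numbered $0,\dots,L+1$, with real points only in rows $1,\dots,L$.
- Noncrossing strands, going from some real points up to row $L+1$ and from some real points down to row $0$.
- A full interface, possibly empty, in each *band*. A band is the region between two consecutive rows and two consecutive strands. Its interface joins the real points of its floor to those of its ceiling, the points of the two strands excluded.

To treat the borders uniformly, we add two walls across all the rows: a U-strand on the left and a D-strand on the right.

A *segment* is the part of a row between two consecutive artificial points. It may be empty. Bands and segments have a *type* $XY$, where $X,Y\in\{U,D\}$ name the strands on their left and right. The bands above a segment of type $XY$ are delimited by strands $X,U,\dots,U,Y$, with one inner $U$ for each maximal point of the segment. The bands below it are delimited by strands $X,D,\dots,D,Y$, with one inner $D$ for each minimal point.

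**Mountains and valleys.** A *mountain* is a band of type $UU$, together with everything above it between its two strands. The ceiling of such a band is a whole segment of type $UU$ with no minimal point. Above that segment, mountains alternate with the strands of its maximal points.

It follows by descending induction that $M_i(x)$ counts the mountains with floor in row $i$, where $x$ marks the floor points and $z$ the other real points. Indeed, the structures above a segment of type $UU$ with $b$ points in row $i$ are counted by
$$[x^b]\frac{M_i(x)}{1-xM_i(x)}=\alpha_i(b+1),$$
which gives (1).

A *valley* is a band of type $DD$ with everything below it. By the reflection in the antidiagonal, the valleys with ceiling in row $i$ are counted by $M_{L+1-i}(x)$.

**The rules.** The other bands receive labels. A band of type $UD$ with $a$ ceiling points in row $i$ has label $(\uparrow,i,a)$. A band of type $DU$ with $a$ floor points in row $i$ has label $(\downarrow,i,a)$.

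Start at the leftmost band between rows $0$ and $1$, which has label $(\uparrow,1,0)$. Suppose that the current label is $(\uparrow,i,a)$, with $i\le L$. The ceiling of the current band consists of the first $a$ points of a segment $\Sigma$, which has a U-strand on its left. Let $s$ be the number of points of $\Sigma$. There are two cases.

*Case 1: $\Sigma$ has type $UD$.* Below $\Sigma$, the current band is followed by a sequence of pairs (minimal point, valley). These are counted by $\beta_i(s-a)$. Above $\Sigma$, a sequence of pairs (mountain, maximal point) is followed by one band of type $UD$. If this band has $b$ floor points and $c$ ceiling points, the choices are counted by $\alpha_i(s-b)F(b,c)$. We move to this band, which gives the first rule.

*Case 2: $\Sigma$ has type $UU$.* The D-strand on the right of the current band then starts at a point of $\Sigma$. After this point come pairs (valley, minimal point), and then one band of type $DU$. If this band has $b$ ceiling points and $c$ floor points, the choices are counted by $\beta_i(s-a-b-1)F(b,c)$. The structures above $\Sigma$ are counted by $\alpha_i(s+1)$. We move to the band of type $DU$, which gives the second rule.

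The last two rules are the mirror images of these. Call *slab* the segment $\Sigma$ together with the strands, mountains and valleys just attached to it.

**The bijection.** Each labelled band defines a cut through the array, from top to bottom. For type $UD$, the cut runs just right of the U-strand, crosses the band, and continues just left of the D-strand. For type $DU$, it runs just left of the U-strand, crosses the band, and continues just right of the D-strand. In both cases above, the slab is exactly what lies between two consecutive cuts. So the slabs fill every row from left to right.

The process stops, since each change of direction uses a new real point. It cannot leave through row $0$, because no band of type $DU$ touches that row. It therefore ends at a band of type $UD$ touching row $L+1$. The only such band is next to the right wall and has label $(\uparrow,L+1,0)$. At that moment the whole array has been read.

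Conversely, take a derivation ending at the final label, choose the slabs and interfaces counted by its weight, and concatenate the slabs row by row. During an ascent, each slab adds to every higher row a word that is empty or ends with $U$. It adds to every lower row a word that is empty or begins with $D$. The ascent ends either at the right wall, or with a slab that adds to every lower row a word beginning and ending with $D$. The symmetric statements hold for descents.

Hence every mountain is enclosed between U-strands, every valley is enclosed between D-strands, and every segment $\Sigma$ has the required type. The concatenation is thus an array, and reading it returns the chosen derivation. ∎

*Proof of Theorem 1.4.* Let $C_h(z)$ count the connected Gorenstein permutations with exactly $h$ levels. For $h\le L$, each of them has $L-h+1$ rankings with values in $\{1,\dots,L\}$. Decomposing into components gives
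$$\frac1{H_L}=1-\sum_{h\le L}(L-h+1)\,C_h,\qquad \frac1G=1-\sum_{h\ge1}C_h .$$
Hence $1/H_{L-1}-1/H_L=\sum_{h\le L}C_h$. Since $z^h$ divides $C_h$, the congruence follows.

To compute $g_n$, take $L=n$ and work modulo $z^{n+1}$. Only sizes $a,b,c,s\le n$ matter, so there are $O(n^2)$ labels. A contributing derivation changes direction at most $n$ times, so it has $O(n^2)$ steps. Dynamic programming therefore uses polynomially many operations. The integers involved count partial arrays with $O(n)$ rows and real points, so they have polynomially many digits. ∎

**Example 3.3.** The rules give $H_1=1/(1-z)$ and $H_2=1+2z+5z^2+14z^3+42z^4+\cdots$. In the coefficient $42$, the derivations with $0$, $2$ and $4$ changes of direction contribute $28$, $13$ and $1$. Then $1/H_1-1/H_2=z+z^2+2z^3+5z^4+\cdots$. As expected, this counts the connected permutations that avoid $123$.

## 4 Gorenstein permutations: asymptotic results

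### 4.1 A larger rewriting system

For the asymptotics we compare the Gorenstein permutations with two systems of the form $(a)\rightsquigarrow(b)$. By Theorem 3.1, the weights $N(a-1,b-1)$ give a lower bound. The next result shows that the weights $N(a,b)$ give an upper bound.

**Proposition 4.1.** *A connected Gorenstein permutation is determined by the interfaces between its consecutive levels.*

*Proof.* We first prove a claim: if $u\lhd v$ and their ranks differ by at least $2$, then some point of intermediate rank lies between $u$ and $v$ horizontally or vertically.

By the reflection in the antidiagonal, we may assume $\rho(u)<\rho(v)$. Suppose that the claim fails. A point $w$ of intermediate rank satisfies neither $w\prec u$ nor $v\prec w$, so
$$w\lhd u\quad\text{or}\quad v\lhd w. \tag{2}$$
In either case $w$ is incomparable with both $u$ and $v$. Hence $u$ is maximal and $v$ is minimal.

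Take a shortest path in the cover graph from $\{w:w\preceq u\}$ to $\{w:w\succeq v\}$. Its inner vertices, together with the second set, form a connected set that contains $v$ and is incomparable with $u$. By Lemma 1.1, every inner vertex $w$ satisfies $u\lhd w$. Symmetrically, $w\lhd v$. One of these vertices has intermediate rank, which contradicts (2). This proves the claim.

The interfaces give all the covers, and hence the order $\prec$. They also give the relative position of two points whose ranks differ by at most $1$. Suppose that two different connected Gorenstein permutations have the same interfaces. Identify their points, and choose a pair with $u\lhd v$ in the first and $v\lhd u$ in the second, with the smallest possible difference of ranks.

Let $w$ be given by the claim in the first permutation. By minimality, it has the same positions relative to $u$ and to $v$ in the second. So in the second permutation $u$ is left of $v$ or above $v$. This contradicts $v\lhd u$. ∎

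Put $K(a,b)=4^{-a-b}N(a,b)$ for $a+b\ge1$, and $K(0,0)=0$. The *profile* of a Gorenstein permutation lists the sizes of the levels of each component in turn, with a $0$ between components and at both ends. It is a sequence $(n_0,\dots,n_{m+1})$ with $n_0=n_{m+1}=0$ and sum $n$.

Since $N(a,0)=1$, Proposition 4.1 shows that the number of permutations with a given profile is at most
$$16^n\prod_{i=0}^{m}K(n_i,n_{i+1}). \tag{3}$$

**Lemma 4.2.** *Write $\delta=\sqrt a-\sqrt b$. The symmetric kernel $K$ has the following properties, where $c>0$ and the implied constants are absolute.*

1. *For all $a\ge 0$, we have $\sum_{b\ge0}K(a,b)\le13/16$.*
2. *For $a+b\ge1$, we have $c\,(a+b)^{-2}e^{-4\delta^2}\le K(a,b)\le e^{-\delta^2}$.*
3. *As $a/b\to1$, we have $K(a,b)=\Theta\big((a+b)^{-2}\big)\,e^{-(2+o(1))\delta^2}$.*

*Proof.* Let $B=2^{-a-b}\binom{a+b}a$ and $R=\frac{a+b+1}{(a+1)(b+1)}$, so that $K=B^2R$.

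For $a,b\ge1$ we have $B\le1/2$ and $R\le3/4$. Also $\sum_{b\ge1}B=2-2^{-a}$. The sum in statement 1 is therefore at most $\frac38(2-2^{-a})+4^{-a}\le\frac{13}{16}$ for $a\ge1$. It equals $1/3$ for $a=0$.

Let $I=a\log\frac{2a}{a+b}+b\log\frac{2b}{a+b}$. The standard entropy bounds give
$$\frac{e^{-I}}{\sqrt{2(a+b)}}\le B\le e^{-I},\qquad \frac{(a-b)^2}{2(a+b)}\le I\le\frac{(a-b)^2}{a+b}.$$
Moreover $\frac1{a+b+1}\le R\le1$ and $\delta^2\le\frac{(a-b)^2}{a+b}\le2\delta^2$. This proves statement 2.

As $a/b\to1$, we have $I=(1+o(1))\delta^2$ and $R=\Theta(1/(a+b))$. Stirling's formula gives $B=\Theta(e^{-I}/\sqrt{a+b})$. This proves statement 3. ∎

### 4.2 The stretched exponential

Both bounds in Theorem 1.5 come from the function
$$\Phi_n(\ell)=\ell\log n+8n\sin^2\frac{\pi}{2\ell+2},\qquad \ell\ge1 .$$
Its second term is asymptotic to $2\pi^2n/\ell^2$ for large $\ell$. Its minimum is therefore attained at $\ell\sim(4\pi^2n/\log n)^{1/3}$, and
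$$\min_\ell\Phi_n(\ell)=(\kappa+o(1))\,n^{1/3}(\log n)^{2/3}. \tag{4}$$

*Proof of Theorem 1.5.*

**Upper bound.** Call the product in (3) the *weight* of the profile. We bound the total weight of the profiles with sum $n$. By Lemma 4.2, the sequences of all lengths with a given first term have total weight at most $\sum_{k\ge0}(13/16)^k<6$.

Two kinds of profiles are negligible compared with $\exp(-\min\Phi_n)$.

- Those with $m>n^{1/3}\log n$ have total weight at most $6\,(13/16)^{n^{1/3}\log n}$.
- Those with two consecutive terms $a,b$ such that $|\sqrt a-\sqrt b|>n^{1/5}$ have total weight at most $36(n+1)^2e^{-n^{2/5}}$. To see this, choose $a$ and $b$, and sum separately over what precedes and what follows them.

We discard both kinds. Fix $\varepsilon\in(0,1)$, and set
$$T=\frac{n^{2/3}}{\log^2n},\qquad y(a)=\max\big(\sqrt a-\sqrt T,\,0\big),\qquad \tau=\frac{T^{3/2}}{\log n}=n^{1-o(1)} .$$
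For $|\sqrt a-\sqrt b|\le n^{1/5}$, define
$$\widetilde K(a,b)=K(a,b)\,e^{(2-\varepsilon)(y(a)-y(b))^2}\,\tau^{\mathbf 1[a>T]},$$
and put $\widetilde K(a,b)=0$ otherwise.

We claim that all row sums of $\widetilde K$ are at most $13/16$ for large $n$. If $a\le T/2$, every admissible $b$ is at most $T$, so $\widetilde K(a,b)\le K(a,b)$. If $a>T/2$, then $b/a\to1$ uniformly over admissible $b$. Since $|y(a)-y(b)|\le|\sqrt a-\sqrt b|$, Lemma 4.2 gives
$$\sum_b\widetilde K(a,b)\le O(\tau a^{-2})\sum_b e^{-\frac\varepsilon2(\sqrt a-\sqrt b)^2}=O_\varepsilon(\tau a^{-3/2})=o(1).$$
This proves the claim. The total $\widetilde K$-weight of all profiles is therefore less than $6$.

Now take a remaining profile. Let $y_i=y(n_i)$, and let $\ell$ be the number of its terms larger than $T$. We have $\sqrt{n_i}\le y_i+\sqrt T$ and $mT\le n/\log n$. The triangle inequality then gives $\sum y_i^2\ge(1-o(1))n$, and in particular $\ell\ge1$.

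The smallest eigenvalue of the Dirichlet Laplacian on a path with $k$ inner vertices is $4\sin^2\frac\pi{2k+2}$. Each run of nonzero $y_i$ has length at most $\ell$, so
$$\sum_i(y_{i+1}-y_i)^2\ \ge\ (1-o(1))\,4n\sin^2\frac\pi{2\ell+2}.$$
The weight of the profile equals its $\widetilde K$-weight multiplied by
$$\tau^{-\ell}\exp\Big(-(2-\varepsilon)\sum_i(y_{i+1}-y_i)^2\Big).$$
For large $n$ this factor is at most $e^{-(1-\varepsilon)\Phi_n(\ell)}$. Summing over profiles, we obtain
$$g_n\le7\cdot16^n\,e^{-(1-\varepsilon)\min\Phi_n}.$$
As $\varepsilon$ is arbitrary, the upper bound follows from (4).

**Lower bound.** Let $L=\lfloor(4\pi^2n/\log n)^{1/3}\rfloor$. Take nonnegative integers $m_1,\dots,m_L$ with sum $n-L$, and put $m_0=m_{L+1}=0$. Consider the pure ranked permutations with levels of sizes $m_1+1,\dots,m_L+1$ and with all interfaces connected. By Theorem 3.1 and Proposition 2.1, their number is
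$$\prod_{i=1}^{L-1}N(m_i,m_{i+1})=16^{\,n-L}\prod_{i=0}^{L}K(m_i,m_{i+1}). \tag{5}$$
They are connected, so different choices give different permutations.

Let $Y_i=\Lambda\sin\frac{\pi i}{L+1}$, where $\Lambda^2=\frac{2(n-L)}{L+1}$. Then
$$\sum_iY_i^2=n-L,\qquad \sum_{i=0}^L(Y_{i+1}-Y_i)^2=4(n-L)\sin^2\frac\pi{2L+2}.$$
We also have $\Lambda^3=n^{1+o(1)}$ and $|Y_{i+1}-Y_i|=O(\sqrt{\log n})$. For $1\le i\le L$, the numbers $Y_i$ tend to infinity uniformly, and $Y_{i+1}\le2Y_i$.

Round each $Y_i^2$ up or down to an integer $m_i^0$, keeping the sum equal to $n-L$. We use all the sequences $m_i=m_i^0+e_i$ where the $e_i$ are integers with $|e_i|\le Y_i$ and $\sum e_i=0$. A convolution of symmetric unimodal sequences is symmetric and unimodal. So, before the last condition is imposed, $0$ is a most frequent value of $\sum e_i$. There are therefore at least $\frac1{3n}\prod_{i=1}^LY_i$ such sequences.

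Each of them satisfies $\sqrt{m_i}=Y_i+O(1)$. For $\sqrt L\le i\le L-\sqrt L$ we have $m_{i+1}/m_i\to1$ uniformly, and we use statement 3 of Lemma 4.2. For the $O(\sqrt L)$ other indices we use statement 2. This gives
$$\prod_{i=0}^LK(m_i,m_{i+1})\ \ge\ \prod_{i=1}^LY_i^{-4}\cdot\exp\Big(-(2+o(1))\sum_i(Y_{i+1}-Y_i)^2-O\big(L\sqrt{\log n}\big)\Big).$$
Now sum (5) over the chosen sequences. Since $\prod Y_i^{-3}\ge\Lambda^{-3L}=n^{-(1+o(1))L}$, we get
$$g_n\ge16^n\,e^{-(1+o(1))\Phi_n(L)} .$$
As $\Phi_n(L)\sim\min\Phi_n$, the theorem follows from (4). ∎

### 4.3 Nature of the generating function

We use the following consequence of theorems of Chudnovsky and Katz (see André, 1989). A D-finite series with integer coefficients and positive radius of convergence is a $G$-function. Its minimal differential equation therefore has only regular singular points, with rational exponents. Garrabrant and Pak (2017) have applied this fact in the same way to other sequences with stretched exponential factors.

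*Proof of Theorem 1.6.* By Theorem 1.5, $G$ has radius of convergence $1/16$. By Pringsheim's theorem, it is singular at that point.

Suppose that $G$ is D-finite. Near $1/16$, it is then a finite sum of terms $(1-16z)^r\log^k(1-16z)\,h(z)$, with $r$ rational, $k$ a nonnegative integer and $h$ analytic. As $G$ is singular there, one of its derivatives is unbounded when $z$ increases to $1/16$.

On the other hand, Theorem 1.5 shows that $\sum_n n^d\,g_n16^{-n}$ converges for every $d$. All the derivatives of $G$ are thus bounded on $[0,1/16)$, a contradiction. ∎
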